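\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nil}{\mathfrak n}
\newcommand{\M}{\mathcal N}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Loss of derivatives for nilflows]{On the loss of derivatives in the cohomological equation for nilflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ generate a Diophantine nilflow on a $k$-step nilmanifold. We ask how many derivatives of $Xu$ are needed to control $\beta$ derivatives of $u$. We show that in the bound of Flaminio and Forni the step $k$ can be replaced by $\lfloor (k-1)/2\rfloor$, and that the resulting rate of growth in $\beta$ is optimal for $k\le4$. In step $2$ the loss is exactly that of the base torus. In step $3$ we find the sharp bound for all $\beta\ge1/2$. From step $3$ on, almost no nilflow satisfies tame estimates. The rate equals $2$ for the standard filiform nilflows of every step $k\ge3$, while in general it can be of order at least $k/\log k$.
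\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $N$ be a connected, simply connected nilpotent Lie group of step $k\ge2$, and let $\nil=\nil_1\supset\dots\supset\nil_k$ be the descending central series of its Lie algebra. Let $\M=\Gamma\backslash N$ be a compact quotient. An element $X\in\nil$ generates a nilflow on $\M$, and we consider the \emph{cohomological equation}
\begin{equation}\label{eq:coh}
Xu=f .
\end{equation}

The nilflow covers a linear flow on a torus of dimension $n=\dim\nil/\nil_2$. Let $\omega\in\R^n$ be its frequency vector. One calls $X$ \emph{Diophantine of exponent $\tau\ge0$} if, for some $c>0$,
\[
|\langle M,\omega\rangle|\ge c\,|M|^{1-n-\tau}\qquad\text{for all }M\in\Z^n\setminus\{0\}.
\]
We write $\sigma=\sigma(X)$ for the infimum of $n+\tau$ over all such $\tau$. Thus $\sigma\ge n\ge2$, and $\sigma=n$ for almost every $X$. A Diophantine nilflow is ergodic \cite{AGH}, so \eqref{eq:coh} has at most one $L^2$ solution of mean zero.

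Let $W^\alpha$ be the $L^2$ Sobolev space of $\M$. Let $W_0^\alpha\subset W^\alpha$ be the common kernel of the $X$-invariant distributions that belong to $W^{-\alpha}$. For $\beta\ge0$, let $\alpha_X(\beta)$ be the infimum of the $\alpha>1/2$ such that every $f\in W_0^\alpha$ has a solution $u$ of mean zero with $\|u\|_\beta\le C\|f\|_\alpha$. In this notation, the regularity theorem of Flaminio and Forni \cite[Theorem 1.3(2)]{FF} reads
\begin{equation}\label{eq:FF}
\alpha_X(\beta)\le\beta+\sigma+k\sigma\beta .
\end{equation}
The problem is to find the true size of $\alpha_X(\beta)$. In particular one wants to know when $X$ is \emph{tame}, that is, when $\alpha_X(\beta)-\beta$ is bounded.

\subsection{Main results}
In the following statements $X$ is Diophantine and $\beta\ge0$.

\begin{theorem}\label{th:upper}
Let $h=\lfloor(k-1)/2\rfloor$.
\begin{enumerate}
\item On every nilmanifold, $\alpha_X(\beta)\le\beta+\sigma+h\sigma\beta$.
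\item If $k=2$, then $\alpha_X(\beta)=\beta+\sigma-1$.
\item If $k=3$, then $\alpha_X(\beta)\le\beta+\sigma\max\{1,\beta+\frac12\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lower}
The following lower bounds hold.
\begin{enumerate}
\item If $(\ad X)^2\ne0$, then $\alpha_X(\beta)\ge2\beta+\frac12$.
\item If $\nil$ is free nilpotent of step $k\ge3$ on two generators, then $\alpha_X(\beta)\ge\beta+\sigma(\beta+\frac12)$.
\end{enumerate}
\end{theorem}

Thus, for $\beta\ge1/2$, Theorem~\ref{th:upper}(3) is an equality for every Diophantine flow on a free $3$-step nilmanifold with two generators. For almost every such flow $\alpha_X(\beta)=3\beta+1$, whereas \eqref{eq:FF} gives $7\beta+2$. For $k=4$, Theorem~\ref{th:upper}(1) is sharp up to the additive constant $\sigma/2$.

If $(\ad X)^2=0$ for all $X\in\nil$, then $[x,[y,z]]$ is alternating, so it vanishes by Jacobi's identity. This gives the following dichotomy.

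\begin{corollary}\label{cor:tame}
If $k=2$, every Diophantine $X$ is tame. If $k\ge3$, the tame elements lie in the proper algebraic subset $\{(\ad X)^2=0\}$ of $\nil$.
\end{corollary}

That subset can contain tame elements (Remark~\ref{rem:tame}).

In steps $3$ and $4$ the best possible coefficient of $\beta$ is $1+\sigma$. One may hope that the same holds in every step. This is nearly true for metabelian groups, but false in general.

\begin{theorem}\label{th:step}
The loss depends on the step as follows.
\begin{enumerate}
\item Let $\nil$ be the standard filiform algebra of step $k\ge3$, with basis $E,Y_1,\dots,Y_k$ and nonzero brackets $[E,Y_i]=Y_{i+1}$. Then
\[
\max\{2\beta+\tfrac12,\beta+\sigma-1\}\le\alpha_X(\beta)\le\max\{2\beta+1,\beta+\sigma-1\}.
\]
\item If $\nil_2$ is abelian, then $\alpha_X(\beta)\le\beta+\sigma+\frac43\sigma\beta$.
\item There are an absolute constant $c>0$ and nilflows of arbitrarily large step $k$ such that $\sigma(X)\le81$ and, for all $\beta\ge0$,
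\[
\alpha_X(\beta)\ge c\,\frac{k}{\log k}\,\beta-1 .
\]
\end{enumerate}
\end{theorem}

So the coefficient $1+h\sigma$ has the right order in $\sigma$ for each $k\ge3$, and for bounded $\sigma$ it has the right order in $k$ up to a logarithm. We do not determine the best coefficient for $k\ge5$, the best additive constant for $k=4$, or the best bound for $k=3$ and $\beta<1/2$.

\subsection{Motivations and earlier work}
Tame estimates are the usual input of KAM and Nash--Moser arguments. They were proved for Heisenberg nilflows by Flaminio and Forni \cite{FFH}, and for abelian actions on higher dimensional Heisenberg nilmanifolds by Cosentino and Flaminio \cite{CF}. The later estimates in higher step \cite{FF14,FF23,Kim} concern special classes of groups and are designed for bounds on ergodic averages.

For unipotent affine maps of tori, which are return maps of quasi-abelian nilflows, Damjanovi\'c, Fayad and Saprykina \cite{DFS} found that the equation is tame in step $2$ and that tameness fails from step $3$ on. This is the closest precedent for Corollary~\ref{cor:tame}. The obstruction in that setting is a polynomial dual orbit that approaches the origin twice, and our lower bounds rest on the same phenomenon. For horocycle maps, Tanis and Wang \cite{TW} obtained the exponents $2\beta+\frac12$ and $2\beta+1$ that appear in Theorem~\ref{th:step}(1).

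From \cite{FF} we take the model in which $X$ becomes $d/dt$, the description of the obstructions, and the basic small divisor bound. A coboundary can be integrated either from the past or from the future. We pair these two expressions for $u$ with each other. Hermite interpolation then distributes each derivative between the two ends of the orbit segment, which halves the degree of the polynomials involved.

\section{Unitary representations}

\subsection{Central characters}
Fix a Euclidean norm on $\nil$, with positive Laplacian $\Delta$. Put $\Lambda=(1+\Delta)^{1/2}$ and $\|g\|_a=\|\Lambda^ag\|$. We say that $g$ has \emph{frequency at most $R$} if $g=\one_{[1,R]}(\Lambda)g$. For $V\in\nil$, let $e^V$ be the unitary operator of right translation by $\exp V$. Put
\[
U_s=e^{sX},\qquad A=\ad X,\qquad\text{so that}\quad U_sVU_{-s}=e^{sA}V .
\]
Implied constants may depend on $\M$, on $X$, and on exponents and orders of differentiation. They never depend on the character $\lambda$ introduced below. By ellipticity and interpolation,
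\begin{equation}\label{eq:dir}
\big\||V|^ag\big\|\lesssim\|g\|_a\qquad(a\ge0)
\end{equation}
uniformly for $V$ in the unit ball of $\nil$. Here $|V|$ is the modulus of the operator $V$.

Successive Fourier expansions along central tori give a splitting
\begin{equation}\label{eq:split}
L^2(\M)=\mathbb C\oplus\bigoplus_{j=1}^k\bigoplus_{\lambda\ne0}H_{j,\lambda}.
\end{equation}
Here $\lambda/2\pi$ runs over a rational lattice in $(\nil_j/\nil_{j+1})^*$, and $H_{j,\lambda}$ is the space on which each $Z\in\nil_j$ acts as the scalar $i\lambda(Z)$. The summands are $N$-invariant. Hence the splitting is orthogonal in every $W^a$, and its projections preserve $W_0^\alpha$.

The space $H_{j,\lambda}$ consists of functions on the $j$-step factor of $\M$. It therefore suffices to study $H=H_{k,\lambda}$, which we do until the end of Section~\ref{sec:rep}. On $H$ we have $|\lambda|\lesssim\Lambda$. In particular, if $H$ contains a nonzero vector of frequency at most $R$, then $|\lambda|\lesssim R$.

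\subsection{The adapted model}
Let
\[
\delta=\max\{|\lambda([X,Y])|:\ Y\in\nil_{k-1},\ |Y|=1\}.
\]
We assume that, for some $\kappa\ge1$,
\begin{equation}\label{eq:kappa}
\delta\gtrsim|\lambda|^{1-\kappa}.
\end{equation}
This will be checked in Section~\ref{sec:flows}. The next lemma is essentially contained in \cite{FF}.

\begin{lemma}\label{lem:model}
There is a unitary identification $H=L^2(\R,H',dt)$ with the following properties.
\begin{enumerate}
\item $U_sg(t)=g(t+s)$. For $V$ in the unit ball, $e^{rV}$ translates supports in $t$ by $O(|r||\lambda|/\delta)$.
\item $\||t|^ag\|\lesssim\delta^{-a}\|g\|_a\lesssim\|g\|_{\kappa a}$ for $a\ge0$.
\item If $\alpha>\kappa$ and $f\in H\cap W_0^\alpha$, then \eqref{eq:coh} has a solution $u\in H$, and for $T>0$
\[
\|u\|\lesssim\|f\|_\kappa,\qquad\|\one_{|t|>T}u\|\lesssim T^{1-\alpha/\kappa}\|f\|_\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
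Choose a unit vector $Y\in\nil_{k-1}$ with $\lambda([X,Y])=\delta$. By the Stone--von Neumann theorem we may take $X=d/dt$ and $Y=i\delta t$. Then (1) follows from $e^{rV}Ye^{-rV}=Y+ir\lambda([V,Y])$, and (2) follows from \eqref{eq:dir} and \eqref{eq:kappa}.

For $e\in H'$, the functional $g\mapsto\int\langle g(t),e\rangle\,dt$ is an invariant distribution in $W^{-\alpha}$. Hence $\int f\,dt=0$, and
\[
u(t)=\int_{-\infty}^tf=-\int_t^\infty f
\]
is a solution. Hardy's inequality gives $\|\one_{|t|>T}u\|\le2\|\one_{|t|>T}\,tf\|$ for $T\ge0$. Now apply (2).
\end{proof}

\subsection{Finite differences}
For an integer $m\ge1$, for $V$ in the unit ball and for $0<r\le1$, put
\[
\Pi=(e^{rV}-1)^m .
\]
We use the following standard criterion.

\begin{lemma}\label{lem:besov}
Fix $m$ and $0\le\beta<\beta'$. If $\|u\|\le1$ and $\|\Pi u\|\le r^{\beta'}$ for all $V$ and $r$, then $\|u\|_\beta\lesssim1$.
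\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density supported in the unit ball, and put $u_r=u-\int\varphi(V)(1-e^{rV})^mu\,dV$. Then $\|u-u_r\|\le r^{\beta'}$. Also, $u_r$ is a linear combination of the mollifications $\int\varphi(V)e^{lrV}u\,dV$ with $1\le l\le m$. So $\|u_r\|_a\lesssim r^{-a}$ for every $a$, and
\[
\|\one_{\Lambda>Q}u\|\lesssim r^{\beta'}+(rQ)^{-a}.
\]
Take $r=Q^{\eps-1}$ with $\eps$ small and $a$ large, and sum over dyadic $Q$.
\end{proof}

\section{The cohomological equation in representation}\label{sec:rep}

In this section $f$ and $u$ are as in Lemma~\ref{lem:model}(3), and $\|f\|_\alpha=1$.

\subsection{Pairing the past with the future}

\begin{lemma}\label{lem:pair}
Let $\eps>0$, $R\ge1$, $T=R^{\kappa+\eps}$ and $g=\one_{[1,R]}(\Lambda)f$. Then
\begin{equation}\label{eq:pair}
\|\Pi u\|^2\lesssim(TR^{-\alpha})^2+\Big|\int_0^{3T}\!\!\int_0^{3T}\langle U_{s'}\Pi^*\Pi U_sg,g\rangle\,ds\,ds'\Big| .
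\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=TR^{-\alpha}$. If $R$ is bounded or $g=0$, then $\|u\|\lesssim\|f\|_\kappa\lesssim\eta$. So assume that $R$ is large and $g\ne0$. Then $|\lambda|/\delta\lesssim R^\kappa$, and $\Pi^*\Pi$ moves supports in $t$ by less than $T$.

Let $g_0=\one_{|t|\le T}\,g$. Lemma~\ref{lem:model}(2) gives $\|g-g_0\|\lesssim R^{-a}$ for every $a$. Hence $\|f-g_0\|\lesssim R^{-\alpha}$. Define
\[
b_\pm=\mp\int_0^{3T}U_{\pm s}g_0\,ds .
\]
Since $Xu=f$, we have $b_\pm=u-U_{\pm3T}u+O(\eta)$ in $H$. Let $J=[-2T,2T]$. By Lemma~\ref{lem:model}(3), $\|\one_{|t|>T}u\|\lesssim\eta$. Therefore $\one_Jb_\pm=u+O(\eta)$.

Now $b_+$ is supported in $\{t\le T\}$ and $b_-$ in $\{t\ge-T\}$. It follows that
\[
\langle\Pi b_+,\Pi b_-\rangle=\langle\Pi\one_Jb_+,\Pi\one_Jb_-\rangle=\|\Pi u\|^2+O\big(\eta\|\Pi u\|+\eta^2\big).
\]
Up to sign and an error $O(\eta^2)$, the left side is the integral in \eqref{eq:pair}.
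\end{proof}

For $s,s'\ge0$ and smooth $g_1,g_2\in H$ we write
\[
L=s+s',\qquad s'=\theta L,\qquad\Phi(r)=\langle U_{s'}e^{rV}U_sg_1,g_2\rangle .
\]
Since $\Pi^*\Pi=(2-e^{rV}-e^{-rV})^m$, we have
\begin{equation}\label{eq:diff}
|\langle U_{s'}\Pi^*\Pi U_sg_1,g_2\rangle|\le r^{2m}\sup_{|r'|\le mr}|\Phi^{(2m)}(r')| .
\end{equation}

\subsection{Main estimates}
We use Hermite interpolation in the following form. Given integers $h_1,h_2\ge0$, every power series $q(z)$ can be written uniquely as
\begin{equation}\label{eq:pade}
q(z)\equiv p_2(z)+e^zp_1(z)\pmod{z^{h_1+h_2+2}},\qquad\deg p_i\le h_i .
\end{equation}
Indeed, the functions $p_2+e^zp_1$ are the solutions of a linear differential equation of order $h_1+h_2+2$ with constant coefficients.

\begin{lemma}\label{lem:key}
Let $h_1+h_2+2\ge k$, $h_*=\max\{h_1,h_2\}$ and $\ell=1+L$. Suppose that $g_i$ has frequency at most $R_i$. Then, for every integer $a\ge0$ and for $|r|\lesssim\ell^{-h_*}$,
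\[
|\Phi^{(a)}(r)|\lesssim(\ell^{h_1}R_1+\ell^{h_2}R_2)^a\,\|g_1\|\|g_2\| .
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:pade} to $q=e^{\theta z}$. The coefficients of $p_1,p_2$ are bounded uniformly in $\theta\in[0,1]$. Substituting $z=LA$ and using $A^k=0$, we get
\[
e^{s'A}V=V_2+e^{LA}V_1,\qquad V_i=p_i(LA)V,\qquad|V_i|\lesssim\ell^{h_i}.
\]
The Baker--Campbell--Hausdorff formula then gives
\begin{equation}\label{eq:bch}
U_{s'}e^{rV}U_s=e^{rV_2}\,e^{W(r)}\,U_L\,e^{rV_1},\qquad W(r)=\sum_{l=2}^kr^lW_l ,
\end{equation}
where $W_l$ is a fixed linear combination of brackets of length $l$ in $V_2$ and $e^{LA}V_1$.

Both of these vectors are combinations of the vectors $L^iA^iV\in\nil_{i+1}$, with bounded coefficients. A bracket of $A^{i_1}V,\dots,A^{i_l}V$ vanishes unless $i_1+\dots+i_l\le k-l$. Since $k\le2(h_*+1)\le l(h_*+1)$, we obtain
\[
|W_l|\lesssim\ell^{k-l}\le\ell^{\,lh_*}.
\]
The same argument gives the same bound for $e^{-LA}W_l$.

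If $h_*=h_2$, write $\Phi(r)=\langle U_Le^{rV_1}g_1,\,e^{-W(r)}e^{-rV_2}g_2\rangle$. Otherwise, first move $e^{W(r)}$ to the right of $U_L$. In both cases $g_i$ is translated along a curve in $N$ which is polynomial in $r\ell^{h_i}$ with bounded coefficients. The $b$-th derivative in $r$ of this translate has norm $\lesssim\ell^{bh_i}\|g_i\|_b\le(\ell^{h_i}R_i)^b\|g_i\|$. Leibniz's rule concludes the proof.
\end{proof}

Recall that $h=\lfloor(k-1)/2\rfloor$, so that $2h+2\ge k$.

\begin{proposition}\label{prop:main}
We have $\|u\|_\beta\lesssim1$ whenever $\alpha>\kappa+(1+\varrho)\beta$, in each of the following cases.
\begin{enumerate}
\item $\varrho=h\kappa$.
\item $\varrho\ge0$ has the following property: for all $\eps,a>0$ and all $g_1,g_2$ of frequency at most $R$, one has $|\Phi(r)|\lesssim R^{-a}\|g_1\|\|g_2\|$ whenever $|r|\lesssim1$ and $L^h\ge R^{\varrho+\eps}$.
\end{enumerate}
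\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pair} with $r=R^{-1-\varrho-(h+2)\eps}$. In case (1) we have $(1+L)^h\lesssim R^{\varrho+(h+1)\eps}$ on the whole domain of integration. In case (2) this holds after discarding a region whose contribution is $O(R^{-a})$ for every $a$.

On the remaining region, \eqref{eq:diff} and Lemma~\ref{lem:key} with $h_1=h_2=h$ bound the integrand by $O(R^{-2m\eps})$. For $m$ large we conclude that
\[
\|\Pi u\|\lesssim R^{\kappa+\eps-\alpha}=r^{\beta'},\qquad\beta'=\frac{\alpha-\kappa-\eps}{1+\varrho+(h+2)\eps}.
\]
For small $\eps$ we have $\beta'>\beta$, and Lemma~\ref{lem:besov} applies.
\end{proof}

The next lemma will be used to verify condition (2).

\begin{lemma}\label{lem:abelian}
Let $\mathfrak a\supset\nil_2$ be an abelian ideal. Let $L\ge1$, $|r|\lesssim1$ and $X'=X+rV/L$, and let $g_1,g_2$ have frequency at most $R$. Then $|\Phi(r)|\lesssim R^{-a}\|g_1\|\|g_2\|$ for every $a$, unless
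\begin{equation}\label{eq:return}
L^{j/2}\,|\lambda((\ad X')^jW)|\le R^{1+\eps}|W|
\end{equation}
for all $0\le j<k$ and all $W\in\mathfrak a\cap\nil_{k-j}$.
\end{lemma}

\begin{proof}
The adjoint operators commute on $\mathfrak a$, because $[\nil_2,\mathfrak a]=0$. So conjugation by $\mathcal U=U_{s'}e^{rV}U_s$ acts on $\mathfrak a$ as $e^B$, where $B=L\ad X'$.

Suppose that \eqref{eq:return} fails for some $j$ and some unit vector $W$. Apply \eqref{eq:pade} with $q=z^j$ and $h_1=h_2=\lfloor j/2\rfloor$. Since $B^{j+1}W=0$, we get $B^jW=W_2+e^BW_1$ with $W_i\in\mathfrak a$ and $|W_i|\lesssim L^{j/2}$. The two summands commute and their sum lies in $\nil_k$. Hence, for every integer $b\ge 1$,
\[
\big(i\lambda(B^jW)\big)^b\,\mathcal U=\sum_{l=0}^b\binom bl W_2^l\,\mathcal U\,W_1^{b-l}.
\]
This gives $|\Phi(r)|\lesssim R^{-b\eps}\|g_1\|\|g_2\|$.
\end{proof}

\subsection{The case of step three}
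Let $k=3$, and put
\[
\gamma=\lambda(A^2V),\qquad w=\lambda([V,AV]).
\]
We have $e^{s'A}V=(1-\theta)V+\theta e^{LA}V-\frac12\theta(1-\theta)L^2A^2V$, and $[V,e^{LA}V]=L[V,AV]$ is central. We therefore have an explicit substitute for \eqref{eq:bch}:
\begin{equation}\label{eq:exact}
\begin{gathered}
U_{s'}e^{rV}U_s=e^{-i\chi(r)}\,e^{(1-\theta)rV}\,U_L\,e^{\theta rV},\\
\chi(r)=\tfrac12\theta(1-\theta)(\gamma L^2r+wLr^2).
\end{gathered}
\end{equation}
This lets us exploit cancellation in the integral in \eqref{eq:pair}.

\begin{proposition}\label{prop:three}
If $k=3$, $\kappa\ge2$ and $\alpha>\beta+\kappa\max\{1,\beta+\frac12\}$, then $\|u\|_\beta\lesssim1$.
\end{proposition}

\begin{proof}
Put $Q=1/r$. The condition on $\beta$ is open. So by Lemma~\ref{lem:besov} it suffices to prove $\|\Pi u\|\lesssim Q^{-\beta+O(\eps)}$ for small $\eps$, for $m=m(\eps)$ large and for $Q$ large.

If the quadratic form $w=w(V)$ is not identically zero, we may assume $w\ne0$ by continuity in $V$. If it is identically zero, then so is $\gamma=w(V+X)-w(V)$.

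Apply Lemma~\ref{lem:pair} with $R=Q^{1-3\eps}$. For small $\eps$ we have $TR^{-\alpha}\le Q^{-\beta}$. Split $g$ into $O(\log Q)$ dyadic spectral pieces for $\Lambda$. Consider two nonzero pieces $g_1,g_2$, where $g_i$ has frequency at most $R_i\le R$ and $\|g_i\|\lesssim R_i^{-\alpha}$. Let $R_-\le R_+$ be the numbers $R_1,R_2$ in increasing order. Call a contribution \emph{negligible} if it is $O(Q^{-a})$, with $a$ as large as we wish when $m$ is large.

\smallskip
\emph{Step 1: the range of $L$.} The region $L\le Q^{1-\eps}/R_-$ is negligible. This follows from \eqref{eq:diff} and Lemma~\ref{lem:key}, with $h_i=1$ for the piece of lower frequency and $h_i=0$ for the other.

Up to negligible errors, both pieces are supported in $\{|t|\le Q^\eps R_+/\delta\}$. Since $|\lambda|\lesssim R_-$, Lemma~\ref{lem:model}(1) shows that the region $L\ge3Q^\eps R_+/\delta$ is also negligible. There remain $O(\log Q)$ regions $L_0\le L\le2L_0$, with
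\begin{equation}\label{eq:range}
Q^{1-\eps}/R_-\le L_0\lesssim Q^\eps R_+R_-^{\kappa-1}\le Q^\eps(R_1R_2)^{\kappa/2}.
\end{equation}
The last inequality uses $\kappa\ge2$.

\smallskip
\emph{Step 2: one region.} We claim that, up to negligible errors, each region contributes at most a constant times
\begin{equation}\label{eq:claim}
Q^{2\eps-1}L_0^2\,(R_1R_2)^{1/2-\alpha}.
\end{equation}
If $|\gamma|L_0^2\le Q^{1-\eps}$ and $|w|L_0\le Q^{2-2\eps}$, then \eqref{eq:exact} gives $|\Phi^{(2m)}(r')|\lesssim Q^{2m(1-\eps)}$ for $|r'|\le mr$. The region is then negligible by \eqref{eq:diff}. So assume that one of these two inequalities fails. In particular $w\ne0$.

Apply the Stone--von Neumann theorem to $V$ and $AV$. We may write $H=L^2(\R,H'',dv)$ with $V=iv$ and $AV=-w\partial_v$. The operator $X_0=i(\frac w2\partial_v^2+\frac\gamma wv)$ has the same commutators with $V$ and $AV$ as $X$ does. So $U_Le^{-LX_0}$ commutes with the Heisenberg group they generate. Hence $U_L=e^{LX_0}\otimes e^{iLC}$ for a self-adjoint operator $C$ on $H''$. The operator $e^{LX_0}$ is the propagator of a particle in a constant field (see \cite{AH}), and its kernel is
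\[
(2\pi iwL)^{-1/2}e^{i\Psi},\qquad\Psi=\frac{(v-v')^2}{2wL}+\frac{\gamma L(v+v')}{2w}-\frac{\gamma^2L^3}{24w}.
\]
By \eqref{eq:dir} we may truncate $g_i$ to $\{|v|\le Q^\eps R_i\}$, with negligible error.

Expand $\Pi^*\Pi$ into finitely many terms $e^{r'V}$ with $|r'|\le m/Q$. Use \eqref{eq:exact} and $ds\,ds'=L\,dL\,d\theta$. For fixed $\theta$, the two outer operators in \eqref{eq:exact} are unimodular multipliers that do not depend on $L$. By the Cauchy--Schwarz inequality in $v,v'$ and the spectral theorem for $C$, the claim reduces to
\begin{equation}\label{eq:osc}
\Big|\int_I L\,|wL|^{-1/2}e^{i(\Psi+cL-\chi(r'))}\,dL\Big|\lesssim Q^{\eps-1}L_0^2 ,
\end{equation}
for intervals $I\subset[L_0,2L_0]$, $c\in\R$ and $|v|,|v'|\le Q^{1-2\eps}$.

If $|w|L_0>Q^{2-2\eps}$, then \eqref{eq:osc} follows by taking absolute values. Otherwise $|\gamma|L_0^2>Q^{1-\eps}$. The second derivative of the phase in $L$ is
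\[
-\frac{\gamma^2L}{4w}+\frac{(v-v')^2}{wL^3}-\theta(1-\theta)\gamma r' .
\]
The ratios of the last two terms to the first are $O(Q^{-2\eps})$ and $O(Q^{-\eps})$. Van der Corput's lemma \cite[Ch.~VIII]{St} bounds the integral by a constant times
\[
L_0\,|wL_0|^{-1/2}\,\big(\gamma^2L_0/|w|\big)^{-1/2}=|\gamma|^{-1}\le Q^{\eps-1}L_0^2 .
\]
This proves the claim.

\smallskip
\emph{Step 3: summation.} If $\beta\ge\frac12$, use $Q\le Q^\eps L_0(R_1R_2)^{1/2}$, which follows from \eqref{eq:range}. If $\beta<\frac12$, use $Q\ge(R_1R_2)^{1/2}$. In both cases $Q^{2\beta}$ times \eqref{eq:claim} is at most
\[
Q^{O(\eps)}L_0^{\max\{2,\,2\beta+1\}}(R_1R_2)^{\beta-\alpha}\lesssim Q^{O(\eps)},
\]
by \eqref{eq:range} and the hypothesis on $\alpha$. There are $O(\log^3Q)$ such terms, so the proof is complete.
\end{proof}

\section{The cohomological equation for nilflows}\label{sec:flows}

\subsection{Diophantine elements}
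All our upper bounds are continuous in $\sigma$. In proving them we may therefore let $\sigma=n+\tau$, where $X$ is Diophantine of exponent $\tau$.

For $T>0$, give the linear forms on $\nil/\nil_2=\R^n$ the Euclidean norm
\[
|M|_T^2=|M|^2+T^2\langle M,\omega\rangle^2 .
\]
Give the $d$-linear forms $P$ the tensor power of this norm. Then $|P|_T$ is comparable to the maximum of $T^j|P(V_1,\dots,V_d)|$, where $j$ of the arguments equal $\omega$, the others are unit vectors, and $0\le j\le d$.

\begin{lemma}\label{lem:tensor}
If $P\ne0$ is a $d$-linear form with integer coefficients, then $|P|_T\gtrsim T^{d/\sigma}$.
\end{lemma}

\begin{proof}
For $M\in\Z^n\setminus\{0\}$ we have $|M|_T\gtrsim\max\{|M|,T|M|^{1-\sigma}\}\ge T^{1/\sigma}$. By reduction theory, $\Z^n$ has a basis $M_1,\dots,M_n$ such that
\[
\Big|\sum x_iM_i\Big|_T^2\asymp\sum x_i^2|M_i|_T^2 ,
\]
with constants depending only on $n$. The same equivalence then holds for the basis $M_{i_1}\otimes\dots\otimes M_{i_d}$. In this basis $P$ has a nonzero integer coordinate.
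\end{proof}

\begin{lemma}\label{lem:kappa}
Condition \eqref{eq:kappa} holds with $\kappa=\sigma$. If $k=2$, it holds with $\kappa=\sigma/2$.
\end{lemma}

\begin{proof}
Let $T=|\lambda|/\delta$. For some $Y$ in a fixed rational basis of $\nil_{k-1}$, the form $P=\lambda([\,\cdot\,,Y])$ on $\nil/\nil_2$ is nonzero. It is integral up to a fixed factor, and $|P|_T\lesssim|\lambda|$. So $T\lesssim|\lambda|^\sigma$.

If $k=2$, take instead $P=\lambda([\,\cdot\,,\cdot\,])$. Since $P(\omega,\omega)=0$, we again have $|P|_T\lesssim|\lambda|$. So $T\lesssim|\lambda|^{\sigma/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}
Let $f\in W_0^\alpha$. Its mean is zero, since the volume is an invariant distribution. By the orthogonality of \eqref{eq:split}, it suffices to solve \eqref{eq:coh} in each $H_{j,\lambda}$ with bounds uniform in $\lambda$.

For $j=1$ we divide by $2\pi i\langle M,\omega\rangle$, and $\alpha\ge\beta+\sigma-1$ suffices. For $j=2$, Proposition~\ref{prop:main}(1) with $h=0$ and $\kappa=\sigma/2$ shows that $\alpha>\beta+\sigma/2$ suffices. Note that $\sigma/2\le\sigma-1$. For $j\ge3$ take $\kappa=\sigma$, and use Proposition~\ref{prop:main}(1), or Proposition~\ref{prop:three} for part (3). This proves all the upper bounds.

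For each $\sigma'<\sigma(X)$ there are infinitely many $M\in\Z^n$ with
\begin{equation}\label{eq:approx}
0<|\langle M,\omega\rangle|\le|M|^{1-\sigma'} .
\end{equation}
This follows from the definition of $\sigma(X)$ and Dirichlet's theorem. Taking for $u$ the corresponding characters of the base torus, we get on every nilmanifold
\begin{equation}\label{eq:toral}
\alpha_X(\beta)\ge\beta+\sigma(X)-1 .
\end{equation}
This gives the equality in part (2). \qed

\begin{remark}\label{rem:tame}
Tame nilflows exist in step $3$. Let $S$ be the companion matrix of $x^3-2$. Let $\nil=\R^3\oplus\bigwedge^2\R^3\oplus\R$, with $[a,b]=a\wedge b$ and $[a,b\wedge c]=\det(Sa,b,c)$. Jacobi's identity holds because $\operatorname{tr}S=0$. Let $X\in\R^3$ be a real eigenvector of $S$. Then $\sigma(X)=3$ and $A^2=0$, and \eqref{eq:kappa} holds on $H_{3,\lambda}$ with $\kappa=1$.

In Lemma~\ref{lem:pair} take $r=R^{-1-\eps}$. Since $\gamma=0$ and $|w|L\lesssim R^{2+\eps}$, formulas \eqref{eq:diff} and \eqref{eq:exact} bound the integrand by $O(R^{-m\eps})$. So $\alpha>\beta+1$ suffices on these summands, and $\alpha_X(\beta)=\beta+2$.
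\end{remark}

\subsection{Proof of Theorem~\ref{th:step}(1) and (2)}
Both classes of algebras are stable under the quotients $\nil/\nil_{j+1}$. The summands with $j\le2$ were treated above. So we consider $H_{k,\lambda}$ with $k\ge3$.

In the filiform case let $\mathfrak a$ be the span of the $Y_i$. It is the centralizer of $\nil_2$, so it is rational and does not contain $X$. Taking $Y=Y_{k-1}$, we see that \eqref{eq:kappa} holds with $\kappa=1$. For large $L$ we have $|\lambda((\ad X')^{k-1}Y_1)|\gtrsim1$. So \eqref{eq:return} forces $L^h\le L^{(k-1)/2}\lesssim R^{1+\eps}$. By Lemma~\ref{lem:abelian}, Proposition~\ref{prop:main}(2) applies with $\varrho=1$, and $\alpha>2\beta+1$ suffices. The lower bound follows from \eqref{eq:toral} and from Theorem~\ref{th:lower}(1), which is proved below.

Now let $\mathfrak a=\nil_2$ be abelian. For $k=3$ use Theorem~\ref{th:upper}. For $k\ge4$, choose $Y$ in a fixed rational basis of $\nil_2$ such that the symmetric form
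\[
P(V_1,\dots,V_{k-2})=\lambda(\ad V_1\cdots\ad V_{k-2}\,Y)
\]
on $\nil/\nil_2$ is nonzero. It is integral up to a fixed factor. Put $T=L^{1/2}$. Since $X'-X=O(1/L)$, the norms $|\cdot|_T$ defined by $X$ and by $X'$ are comparable. So \eqref{eq:return} gives $|P|_T\lesssim R^{1+\eps}$, and Lemma~\ref{lem:tensor} gives $L^{(k-2)/(2\sigma)}\lesssim R^{1+\eps}$. Thus Proposition~\ref{prop:main}(2) applies with $\kappa=\sigma$ and $\varrho=2h\sigma/(k-2)\le\frac43\sigma$. \qed

\section{Lower bounds}

If $\alpha>\alpha_X(\beta)$, then by uniqueness of the solution
\begin{equation}\label{eq:apriori}
\|u\|_\beta\lesssim\|Xu\|_\alpha\qquad\text{for all smooth $u$ of mean zero.}
\end{equation}
We test \eqref{eq:apriori} on functions whose frequency is low at both ends of an orbit segment and high in the middle.

\subsection{Proof of Theorem~\ref{th:lower}(1)}
Pass to the factor of smallest step on which $A^2\ne0$. We may then assume $0\ne A^2\nil\subset\nil_k$, so that $A^3=0$. Fix a summand $H=H_{k,\lambda}$ and $V_0\in\nil$ with $\gamma=\lambda(A^2V_0)\ne0$. Put $\eta=\lambda\circ A^2$ and $Y=AV_0$. On $H$ we have, for all $V\in\nil$,
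\begin{equation}\label{eq:transport}
\big(V-\tfrac i2s^2\eta(V)\big)U_s=U_s(V-sAV),\qquad(Y+is\gamma)U_s=U_sY .
\end{equation}

The elements of $H$ are the sections of a line bundle over a compact manifold. So there are finitely many smooth $\varphi_a\in H$ with $\sum_a|\varphi_a|^2\ge1$ everywhere. For each large $T$ we can therefore choose indices $a,b,c$ such that
\[
v=\varphi_a\cdot U_{-T}\varphi_b\cdot\overline{U_T\varphi_c}\in H
\]
satisfies $\|v\|\gtrsim1$. Clearly $\|v\|+\|Xv\|\lesssim1$. Note that $t^2+(t-T)^2-(t+T)^2=t(t-4T)$. Apply \eqref{eq:transport} and Leibniz's rule, estimating each factor in the uniform norm. For bounded $V_1,\dots,V_m$, $0\le t\le4T$ and $s\in\R$, we get
\begin{gather}
\Big\|\prod_{l=1}^m\big(V_l-\tfrac i2t(t-4T)\eta(V_l)\big)U_tv\Big\|\lesssim T^m,\label{eq:carrier}\\
\big\|\big(Y+i\gamma(s-2T)\big)^mU_sv\big\|\lesssim1 .\label{eq:clock}
\end{gather}

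By \eqref{eq:clock}, $|\langle U_sv,v\rangle|\lesssim(1+|s|)^{-m}$ for every $m$, uniformly in $T$. So the spectral measure of $v$ for the flow has a uniformly Lipschitz density. Its mass is $\gtrsim1$ and its second moment is bounded. Hence the density is $\gtrsim1$ on an interval of fixed length inside a fixed compact set. Multiplying $v$ by a toral character translates the density by $2\pi\langle M,\omega\rangle$, and these numbers are dense in $\R$. Using a character from a fixed finite set, we preserve the estimates above and obtain
\[
\int_\R\langle U_sv,v\rangle\,ds\gtrsim1 .
\]

Put $u=\int_0^{4T}U_tv\,dt$ and $g=\int_T^{3T}U_tv\,dt$. Then $\|u\|,\|g\|\lesssim T^{1/2}$ and $|\langle u,g\rangle|\gtrsim T$. Let $P$ be the spectral projection of $-iV_0$ on $[-|\gamma|T^2,|\gamma|T^2]$. On $[T,3T]$ we have $|t(t-4T)|\ge3T^2$, so \eqref{eq:carrier} gives $\|Pg\|\lesssim T^{-m}$ for every $m$. Hence $\|(1-P)u\|\gtrsim T^{1/2}$, and by \eqref{eq:dir}
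\[
\|u\|_\beta\gtrsim T^{2\beta+1/2}.
\]
On the other hand $Xu=U_{4T}v-v$, so $\|Xu\|_\alpha\lesssim T^\alpha$ by \eqref{eq:carrier} and interpolation. Now \eqref{eq:apriori} forces $\alpha\ge2\beta+\frac12$. \qed

\subsection{Proof of Theorem~\ref{th:lower}(2)}
Passing to a factor, we may assume $k=3$. Let $E_1,E_2$ be rational generators that project to the standard basis of $\Z^2$, and let $Y=[E_1,E_2]$. Fix $1<\sigma'<\sigma$ and take a large $M$ satisfying \eqref{eq:approx}. After multiplying $M$ by a fixed integer, the formula $\lambda([E_i,Y])=2\pi M_i$ defines a summand $H_{3,\lambda}$. Put
\[
w=2\pi|M|,\qquad V=\frac{M_1E_1+M_2E_2}{|M|},\qquad V'=\frac{M_1E_2-M_2E_1}{|M|}.
\]
Then $[V,V']=Y$, $\lambda([V,Y])=w$ and $\lambda([V',Y])=0$. By the Stone--von Neumann theorem and Schur's lemma, each irreducible component of $H_{3,\lambda}$ is $L^2(\R,dx)$ with
\[
V=\partial_x,\qquad Y=iwx,\qquad V'=i(wx^2/2+c)
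\]
for some $c\in\R$. Multiplication by the toral character $M'$ maps this component to one with parameter $c+2\pi\langle M',V'\rangle$. So we can place $c$ within $2\pi$ of any prescribed number.

Write $X=\nu V+aV'+bY+Z$ with $Z$ central. Here $b$ and $Z$ are fixed, $|a|\asymp1$ and $0<|\nu|\lesssim w^{-\sigma'}$. For a suitable $c=O(w)$ we have
\[
X=\nu(\partial_x+i\phi'),\qquad\phi'(x)=\frac{aw}{2\nu}(x-x_1)(x-x_2),
\]
where $x_1,x_2$ are bounded and $x_2-x_1\ge2$.

Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi\ge0$ and $\psi(0)=1$. Put
\[
f_l(x)=\psi(w(x-x_l)),\qquad I_l=\int e^{i\phi}f_l\,dx\qquad(l=1,2).
\]
In the variable $y=w(x-x_l)$, the phase is a constant plus
\[
\frac a{\nu w}\Big(\pm\frac{x_2-x_1}4\,y^2+\frac{y^3}{6w}\Big).
\]
Since $\nu w\to0$, stationary phase gives $|I_l|\asymp|\nu/w|^{1/2}$. Define
\[
f=f_1-\frac{I_1}{I_2}f_2,\qquad u(x)=\nu^{-1}e^{-i\phi(x)}\int_{-\infty}^xe^{i\phi}f .
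\]
Then $u\in C_c^\infty(\R)$, $Xu=f$ and $\|f\|_\alpha\lesssim w^{\alpha-1/2}$.

Between the supports of $f_1$ and $f_2$ we have $u=\nu^{-1}I_1e^{-i\phi}$. Let $g=e^{-i\phi}\psi(x-\frac{x_1+x_2}2)$. Then $|\langle u,g\rangle|\asymp|\nu w|^{-1/2}$. On the support of $g$ we have $|\phi'|\asymp w/|\nu|$. Integration by parts in the Fourier transform of $g$ gives $\|(1-\partial_x^2)^{-\beta/2}g\|\lesssim(w/|\nu|)^{-\beta}$. Therefore
\[
\|u\|_\beta\gtrsim|\nu w|^{-1/2}(w/|\nu|)^\beta\gtrsim w^{\beta-1/2+\sigma'(\beta+1/2)}.
\]
By \eqref{eq:apriori}, $\alpha\ge\beta+\sigma'(\beta+\frac12)$. Let $\sigma'\to\sigma$. \qed

\subsection{Proof of Theorem~\ref{th:step}(3)}
The construction uses a determinant, which has high degree but is affine in each entry. A number field lets us place each generator in a separate factor while keeping $X$ Diophantine.

\smallskip
\emph{The Lie algebra.} Let $p\ge1$. Let $\mathcal T$ be the set of words of length at most $p$ in the letters $1,2,3$ with no two consecutive letters equal. It has $j=3\cdot2^p-2$ elements. For $i=1,2,3$, let $S_i$ be the $j\times j$ matrix that sends the basis vector $e_x$ to $e_{xi}$ if $xi\in\mathcal T$, and to $0$ otherwise. Then $S_i^2=0$.

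Let $\mathcal Q$ be the space of triples $q=(q^1,q^2,q^3)$ of real matrices indexed by $\mathcal T\times\mathcal T$. Let $\mathfrak g$ be the Lie algebra generated by the following nine operators on $L^2(\mathcal Q)$:
\begin{itemize}
\item $D_0$, the linear vector field $\dot q=(0,q^1,q^2)$;
\item $D_1,\dots,D_6$, the linear vector fields $\dot q^a=S_iq^a$ and $\dot q^a=q^aS_i^{\mathsf T}$, each acting on all three matrices;
\item $D_7=\partial/\partial q^1_{\varnothing\varnothing}$;
\item $D_8$, multiplication by $2\pi i\det q^3$.
\end{itemize}
As a vector space, $\mathfrak g=\mathfrak l\oplus\mathfrak t\oplus\mathfrak f$. Here $\mathfrak l$ consists of linear fields and $\mathfrak t$ of constant fields. The space $\mathfrak f$ consists of multipliers $2\pi iF$, where $F$ is a linear combination of $1$ and the minors of $q$, viewed as a $3j\times j$ matrix.

Bracketing $D_7$ with $D_0,\dots,D_6$ produces all constant fields. Differentiating $\det q^3$, and then applying $D_0$, produces $F=1$ and all the coordinate functions.

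Give the coordinate $q^a_{xy}$ the weight $a+|x|+|y|\le2p+3$. Each of $D_0,\dots,D_7$ lowers weights by one. So $\mathfrak g$ is nilpotent, and its step satisfies $j<k\le j(2p+3)+1$. In particular $j\ge c\,k/\log k$ with an absolute constant $c>0$.

Consider the linear form on $\mathfrak g$ that vanishes on vector fields and sends $2\pi iF$ to $F(0)$. The subalgebra $\mathfrak m=\mathfrak l\oplus\mathfrak f$ is isotropic for it. It is maximal isotropic because $\mathfrak f$ contains the coordinate functions. So the representation of $G=\exp\mathfrak g$ on $L^2(\mathcal Q)$ is the irreducible representation induced from the character $e^{2\pi iF(0)}$ of $\exp\mathfrak m$.

\smallskip
\emph{The nilflow.} Let $K=\mathbb Q(\cos\frac{2\pi}{19})$. This is a totally real Galois field of degree $9$, with embeddings $\iota_0,\dots,\iota_8$. An element of $G$ is a pair formed by a unipotent affine map and a polynomial $F$. The pairs with coefficients in $\mathcal O_K$ form an arithmetic lattice $\Gamma$ in $N=G^9$, through the nine embeddings.

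The subgroup $(\exp\mathfrak m)^9$ is rational. On its intersection with $\Gamma$ the product character equals $e^{2\pi i\operatorname{Tr}F(0)}=1$. By the theorem of Howe and Richardson \cite{Ho,Ri}, a representation induced from a rational polarization occurs in $L^2(\Gamma\backslash N)$ if the inducing character is trivial on the lattice points. Thus $L^2(\mathcal Q^9)$ is a subrepresentation of $L^2(\Gamma\backslash N)$. Let
\[
X=(2^{l/9}D_l)_{l=0}^8\in\mathfrak g^9 .
\]

A nonzero frequency $M$ of the base torus has the form $\operatorname{Tr}\circ\mu$, where $\mu$ is a $K$-linear form on the $K$-points of $\mathfrak g/[\mathfrak g,\mathfrak g]$. The numbers $\mu(D_l)$ are not all zero. They lie in a fixed fractional ideal, and their conjugates are $O(|M|)$. We have
\[
\langle M,\omega\rangle=\sum_{l=0}^8 2^{l/9}\,\iota_l(\mu(D_l)).
\]
The prime $2$ is unramified in $K$, so $x^9-2$ is irreducible over $K$ by Eisenstein's criterion. The sum is therefore a nonzero element of a field of degree $81$. Taking its norm gives $|\langle M,\omega\rangle|\gtrsim|M|^{-80}$. Since $n\le81$, we get $\sigma(X)\le81$.

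\smallskip
\emph{The test function.} For large $T$, let $v=v_0\otimes\dots\otimes v_8$. Each $v_l$ is a fixed nonnegative bump function, rescaled to width $T^{-3}$ and normalized in $L^2$. We centre $v_1,\dots,v_8$ at $0$, and $v_0$ at $(\frac2TI,I,0)$, where $I$ is the identity matrix. The centre of $e^{tD_0}v_0$ is
\[
\Big(\frac2T\,I,\ \Big(1-\frac{2t}T\Big)I,\ -t\Big(1-\frac tT\Big)I\Big),
\]
and for $0\le t\le T$ its support has diameter $O(1/T)$.

On the supports of $v$ and $U_Tv$ all coordinates are bounded, except for one coordinate of size $O(T)$ in the factor $l=7$. Minors are affine in each entry. So on these supports the coefficients of the operators in a basis of $\mathfrak g^9$ are $O(T)$, together with all their derivatives. Each coordinate derivative of $v$ or $U_Tv$ costs at most a factor $O(T^5)$. Thus $u=\int_0^TU_tv\,dt$ satisfies
\[
\|Xu\|_\alpha=\|U_Tv-v\|_\alpha\lesssim T^{6\alpha}.
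\]

Only the factor $l=8$ produces a phase, and this phase is $O(T^{1-3j})$. So $\operatorname{Re}U_tv\ge\frac12|U_tv|$ pointwise for $0\le t\le T$. Let $g=|U_{T/2}v|$. Since $\|U_sv-v\|\lesssim|s|T^6$, we have $\langle|U_tv|,g\rangle\ge\frac12$ on a time interval of length $\gtrsim T^{-6}$. Hence $\operatorname{Re}\langle u,g\rangle\gtrsim T^{-6}$.

On the support of $g$, the multiplier $D_8$ of the factor $l=0$ has modulus $\gtrsim T^j$. By \eqref{eq:dir}, $\|u\|_\beta\gtrsim T^{j\beta-6}$. Now \eqref{eq:apriori} gives $\alpha\ge j\beta/6-1$, which proves the theorem. \qed

\end{document}
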